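# Avalanches through Windows in Directed Percolation Depinning: Proof of the Scaling Forms and Their Cutoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size distributions of avalanches seen through a window for a directed percolation depinning front in 1+1 dimensions. For internal, split and spanning avalanches we prove upper and lower bounds that match up to constants in the prefactor and in the exponent. They hold uniformly in the visible size $s$, the window width $W$ and the correlation length $L$. When the full system obeys power laws, they give the scaling forms proposed by Chen, Papanikolaou, Sethna, Zapperi and Durin, together with cutoffs that had only been fitted. With $z=s/W^{1+\zeta}$, the logarithm of the window cutoff is of order $-z^{1/(1-\zeta)}$ for internal and split avalanches, and $-z^{-1/\zeta}$ for spanning ones.

## I. Introduction

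A front driven slowly through a disordered medium advances by avalanches. Near depinning, their statistics are described by critical exponents and scaling functions. In one dimension, fronts of the quenched Kardar–Parisi–Zhang (qKPZ) type are believed to belong to the directed percolation depinning (DPD) class, where a pinned front is a directed path of blocking sites or bonds [1,2]. Scaling arguments express the avalanche exponents of this class through those of directed percolation [3–5].

An imaging experiment sees only part of the front, and its size distribution depends on the field of view [6]. Chen *et al.* [7] separated the visible avalanches into internal (00), split (10 and 01) and spanning (11) ones. They proposed a two-variable scaling form for each type and fitted the scaling functions to qKPZ simulations. The powers inside the exponential cutoffs were free parameters, and the authors cautioned that the fits apply only over the measured range.

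Spatial avalanche distributions have since been calculated in the mean-field Brownian force model [8,9]. Two-sided bounds on the bulk size tail are known for equilibrium avalanches of directed polymers [10]. Neither model is in the DPD class. To our knowledge, the fits of Ref. [7] remain the most complete description of windowed avalanches.

Here we derive the windowed distributions from a microscopic DPD model. The main input is the box-crossing theory of Duminil-Copin, Tassion and Teixeira [11]. The difficulty is that a large avalanche is a rare event, so observing one biases the disorder around the front. We show that this bias is bounded where an avalanche ends or becomes narrow. The multiscale strategy comes from Kesten's separation of arms in ordinary percolation [12,13]. The geometric picture behind the cutoffs is that of stretched and confined polymers [14,15].

## II. Summary of Key Results

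**1. Windowed distributions.** The theorem of Sec. V expresses the three distributions through two properties of the full system: the roughness scale $H(n)$, and the rate $\rho(n)$ of avalanches of width at least $n$. It uses no scaling hypothesis.

**2. Functional forms.** Suppose that the full system obeys the usual power laws, uniformly in $L$:

$$H(n)\asymp n^{\zeta},\qquad \rho(n)\asymp\rho(L)\,(n/L)^{-(\tau-1)(1+\zeta)}\quad(n\le L),\qquad 1<\tau<2. \tag{1}$$

Put $s_L=s/L^{1+\zeta}$, $W_L=W/L$ and $z=s/W^{1+\zeta}$. Let $\mathcal E(\Phi)$ denote a quantity between $ce^{-C\Phi}$ and $Ce^{-c\Phi}$. The area-weighted distributions, in logarithmic bins, are then

$$
\begin{aligned}
A_{00}&=\frac{s_L^{2-\tau}}{s}\;\mathcal E\!\left(s_L^{1/2}+z^{1/(1-\zeta)}\right),\\
A_{10}&=\frac{s_L^{2-\tau}}{s}\,z^{1/(1+\zeta)}\;\mathcal E\!\left(s_L^{1/2}+z^{1/(1-\zeta)}\right),\\
A_{11}&=\frac1s\left(\frac{s_L}{W_L}\right)^{(2-\tau)(1+\zeta)/\zeta}\mathcal E\!\left(W_L+\frac{s_L}{W_L}+z^{-1/\zeta}\right).
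\end{aligned}\tag{2}
$$

**3. Cutoff exponents.** Six exponents fitted in Ref. [7] are fixed by $\zeta$ (Sec. VI). In particular, internal and split avalanches share the asymptotic cutoff exponent $1/(1-\zeta)\approx2.72$. The fitted values were 1.37 and 1.96.

**4. Scope.** We treat the bond DPD model. Transfer to the qKPZ automaton rests on universality. Our length $L$ is set by the distance to threshold, whereas Ref. [7] uses a demagnetizing field. We do not determine the constants or prove that limiting scaling functions exist.

## III. Model

### A. Fronts and avalanches

The vertices are the points $(x,y)\in\mathbb Z^2$ with $x+y$ even, and edges join $(x,y)$ to $(x+1,y\pm1)$. Each edge has an independent threshold, uniform in $[0,1]$. At force $F$ an edge is *open*, meaning that it can block the front, if its threshold exceeds $F$. We take $p=1-F$ slightly above the directed percolation threshold $p_c$.

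Paths run from left to right. The width and height of a path are its horizontal and vertical extents. An open path is *admissible* if it stays in $y\ge0$. A front started from the line $y=0$ is pinned on the lowest admissible bi-infinite path, $\Gamma$.

As $F$ increases, each open edge closes at rate $1/p$. If $e\in\Gamma$ closes, the front jumps to the lowest admissible bi-infinite path $\Gamma^e$ that avoids $e$. The avalanche has profile $u=\Gamma^e-\Gamma$. By minimality, the columns where $u>0$ form an interval next to $e$. Their number is the width $w$. The two end columns are the *tips*, and $u=2$ there.

Let $H(n)$ be the transverse scale of critical directed percolation at length $n$, and let $L=L(p)$ be the finite-size correlation length. Both are defined in Appendix A. As in Ref. [7], we discard a layer next to the initial line: a *seed* is an edge of $\Gamma$ lying at height at least $H(L)$. The *rate* of a property is

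$$\mathsf R[\,\cdot\,]=\sum_e\mathbb P(e\text{ is a seed and its avalanche has the property}).$$

Up to the factor $1/p$, this is the mean number of such avalanches per unit force. We write $\rho(n)$ for the rate per column of avalanches with $w\ge n$. Rates are invariant under even horizontal shifts and under $x\mapsto-x$.

### B. Basic estimates

Constants $c,C>0$ never depend on $p$, $s$, $W$ or the scale, and $\asymp$ means equality up to such constants. Lengths are rounded to the lattice. Put $B_n=[-n,n]\times[-H(n),H(n)]$. Its translate to the left end $(x_e,y_e)$ of an edge is $B_n(e)$, and "$+y$" denotes an even vertical shift. The *$n$-variation* of a path is the sum of the heights of its pieces over the blocks $[jn,(j+1)n]$.

The function $H$ is nondecreasing, and for some $\alpha>0$,

$$c(n/m)^{\alpha}\le H(n)/H(m)\le C(n/m)^{1-\alpha}\qquad(m\le n). \tag{3}$$

Appendix A proves this and the following estimates. They hold for $n_1\le n\le L$, where $n_1$ is a large constant.

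- **(E1)** An $a\times H(n)$ rectangle has an open horizontal crossing with probability at least $e^{-C(1+a/n)}$. For $k\ge1$, a $kn\times kH(n)$ rectangle has an ascending crossing with probability at least $e^{-Ck}$, and likewise a descending one. Multiplying the sides by fixed factors changes only $C$ and $n_1$.
- **(E2)** With probability at least $e^{-C(1+a/n)(1+b/H(n))}$, an $a\times b$ rectangle is *$n$-shattered*: it contains no open path of width $n$ or of height $H(n)$.
- **(E3)** An $a\times b'$ rectangle contains an open path of $n$-variation at least $b$ with probability at most $(1+b'/H(n))\,e^{C(1+a/n)-cb/H(n)}$. This remains true if all edges of a given translate of $B_n$ are declared open.
- **(E4)** The maximum of $\Gamma$ over $L$ consecutive columns exceeds $tH(L)$ with probability at most $Ce^{-ct}$. Each edge $e$ has a variable $T_e$, independent of the edges of $B_L(e)$, with $\mathbb P(T_e\ge t)\le Ce^{-ct}$. If $e\in\Gamma$, then $e$ and its avalanche lie in $|x-x_e|\le T_eL$, $0\le y\le T_eH(L)$.

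We also use three elementary facts.

First, the pointwise minimum and maximum of two open paths are open. Closing an edge off $\Gamma$ leaves $\Gamma$ unchanged and can only raise $\Gamma^e$. If that edge is below $\Gamma$, then $\Gamma^e$ is unchanged too. The event that $\Gamma$ follows a given finite path does not depend on the edges directly above that path. Hence, given $\Gamma$, the edges above it keep their product law.

Second, call a rectangle *linked* if it has both an ascending and a descending crossing. In a linked rectangle, an open path can pass from any horizontal crossing to any other without going below both.

Third, increasing events are positively correlated (Harris's inequality). This remains true after conditioning on some edges, or after reversing the order on some edges.

## IV. Avalanche Shapes in the Full System

### A. Widths, prescribed shapes and pinches

Let $e$ be an edge starting at the origin. Define $G(n,h)$ to be the event that:

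- an open path through $e$ crosses $[-2n,2n]\times[-h,h]$ horizontally, and
- every open horizontal crossing of $[-n,n]\times[-3h,3h]$ uses $e$.

Put $g(n)=\mathbb P(G(n,H(n)))$. The next three propositions are proved in Appendix B.

**Proposition 1.** *For $n_1\le m\le n\le L$,*

$$\rho(n)\asymp H(n)g(n),\qquad \rho(m)\le C(n/m)^C\rho(n). \tag{4}$$

*Avalanches with $w\ge L$ and $\max\{w/L,\ \max u/H(L)\}\ge t$ have rate per column at most $C\rho(L)e^{-ct}$.*

Thus $n\rho(n)$ counts pivotal bonds at scale $n$. The customary assumption that this count grows as $n^{1/\nu_\parallel}$ gives the known value $\tau\approx1.26$ [4,5]. We do not use that assumption.

**Proposition 2.** *Let $n_1\le n\le L$ and $1\le k\le\Psi$, and put $a=\Psi n$, $b=kH(n)$. Avalanches seeded in column $0$ that satisfy*

$$u\ge b\ \text{ for }|x|\le a,\qquad u\le 8b\ \text{ everywhere},\qquad u=0\ \text{ for }|x|\ge2a$$

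*have rate at least $c\rho(n)e^{-C\Psi}$.*

An avalanche is *pinched* in a box if, in some column with $u>0$, both $\Gamma$ and $\Gamma^e$ lie in that box.

**Proposition 3.** *Let $n_1\le m\le L$ and $n\ge m$. Let $\mathcal Y$ be an increasing event in $B_n$ whose probability is at most $\delta$, even when any given translate of $B_m$ is declared open. Then*

$$\sum_y\mathsf R\big[w\ge m,\ \text{pinched in }B_n+y,\ \mathcal Y+y\big]\le C(n/m)^3\,mH(m)\rho(m)\,\delta^{1/2}. \tag{5}$$

No factor of $L/m$ appears in Eq. (5), although the seed may be far from the pinch. This is what allows arbitrarily small $W/L$.

### B. Tall tips

Let $V(x,b)$ be the rate per column of avalanches that have $w\ge x$ and reach $u\ge b$ within $2x$ columns of a tip.

**Lemma 4.** *For $n_1\le m\le\min(x,L)$,*

$$V(x,b)\le C\rho(m)\,e^{Cx/m-cb/H(m)}. \tag{6}$$

*Proof.* We may assume $b\ge H(m)$. One of $\Gamma,\Gamma^e$ must move vertically by $b/4$ within $2x$ columns of the tip. Let $\mathcal Y$ be the event that $[-3x,3x]\times[-b,b]$ contains an open path of height $b/4$. Let $B_n$ be the smallest box containing this rectangle.

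Suppose the tip lies in $[-x,x]$. For every $y$ within $b/4$ of its height, the avalanche is pinched in $B_n+y$ and $\mathcal Y+y$ occurs. The left side of Eq. (5) is therefore at least $cxbV(x,b)$. Now bound $\delta$ by (E3). By Eq. (3), $n/m$ is at most a constant times a power of $x/m+b/H(m)$, which the exponential absorbs. ∎

### C. Thin stretches

**Lemma 5.** *Fix $K$ and let $n_1\le m\le L$. Consider avalanches with $w\ge m$ that cover $W$ given consecutive columns, with mean value of $u$ at most $KH(m)$ there. Their rate is at most*

$$Cm\rho(m)\,e^{-cW/m}, \tag{7}$$

*where the constants, including $n_1$, may depend on $K$.*

*Proof.* Take the columns to be $1,\dots,W$. Some column $x_0$ has $0<u\le KH(m)$. For bounded $W/m$, the claim follows from Eq. (5) with $n=Cm$ and $\delta=1$. So let $W/m$ be large, and put $b=C_1(W/m)H(m)$ with $C_1$ large.

Suppose first that $\Gamma$ or $\Gamma^e$ has $m$-variation greater than $b$ over these columns. Let $\mathcal Y$ be the event that $[0,W]\times[-2b,2b]$ contains an open path of $m$-variation at least $b$. Then $\mathcal Y+y$ occurs for all $y$ within $b/2$ of $\Gamma(x_0)$, since the path either stays in the shifted rectangle or moves by $b$ before leaving it. By (E3), $\delta\le e^{-W/m}$. Equation (5) then gives the bound (7) for these avalanches.

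Now suppose both variations are at most $b$. Divide the axis into blocks of length $m$, starting from the seed, and ignore those within distance $m$ of it. Call a block $I$ *tight* if $u>0$ throughout it and both fronts stay in

$$R_I=I\times[\min\nolimits_I\Gamma,\ \min\nolimits_I\Gamma+C_2H(m)].$$

At least half of the $W$ columns have $u\le2KH(m)$. The heights of the two fronts add up to more than $40C_1H(m)$ in at most $W/10m$ blocks. For large $C_2$, the $W$ columns therefore contain at least $W/4m$ tight blocks.

Let $X$ be the total number of tight blocks of an avalanche seeded in a given column. We claim that

$$\mathbb P(X\ge k)\le C\rho(m)e^{-ck}\qquad(k\ge1). \tag{8}$$

Condition on $\Gamma$ and reveal the edges above it from left to right. Let $S_x$ be the set of vertices in column $x$ that can be reached from $-\infty$, on or above $\Gamma$, without using $e$. To the right of $e$, we have $u(x)>0$ exactly when $\Gamma(x)\notin S_x$.

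Call $I=[x,x+m]$ a *trial* if $\Gamma$ stays in $R_I$, $\Gamma(x)\notin S_x$, and an open path from $S_x$ crosses $R_I$ on or above $\Gamma$. Every tight block is a trial. Given the edges to its left, being a trial is an increasing event. So is the existence of an open path descending from the top of $R_I$ to $\Gamma$, which has probability at least $c$ by (E1). If both occur, the two paths meet and the avalanche ends in $I$.

By Harris's inequality, each trial is therefore the last with conditional probability at least $c$. A first trial requires $w\ge m$. The same argument applies to the left of $e$, and Eq. (8) follows.

At most $CWX$ positions of the $W$ columns relative to the seed contain a tight block. By shift invariance, the remaining rate is at most $CW\,\mathbb E[X;X\ge W/4m]$. This obeys the bound (7). ∎

## V. Window Effects

The window consists of columns $1,\dots,W$. An avalanche meeting it has type $ij$, where $i=1$ if $u(0)>0$, $j=1$ if $u(W+1)>0$, and each is $0$ otherwise. Its visible size is $\sum_{x=1}^Wu(x)$. Let $N_{ij}(s|W)$ be the rate of type $ij$ avalanches with visible size in $[s/\kappa,\kappa s]$.

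Define

$$q=\max\Big\{n\le L:\ nH(n)\le s,\ \ \frac{H(n)}n\ge\frac s{W^2}\Big\},\qquad \Phi=\sqrt{\frac{s}{qH(q)}}, \tag{9}$$

$$r=\max\Big\{n\le L:\ H(n)\le \frac sW\Big\},\qquad \Psi=\frac Wr+\frac{s}{WH(r)}. \tag{10}$$

These definitions give $\Phi\ge1$, $\Psi\ge1$ and $\Phi q\le W$.

**Theorem.** *For every sufficiently large fixed $\kappa$ there is a constant $n_0$ such that, uniformly in $s$, $W$ and $p\downarrow p_c$,*

$$
\begin{aligned}
N_{00}(s|W)&=W\rho(q)\,\mathcal E(\Phi)&&\text{if }q\ge n_0,\\
N_{10}(s|W)&=q\,\rho(q)\,\mathcal E(\Phi)&&\text{if }q\ge n_0,\\
N_{11}(s|W)&=r\,\rho(r)\,\mathcal E(\Psi)&&\text{if }r\ge n_0.
\end{aligned}\tag{11}
$$

*The rate $N_{01}$ obeys the same bounds as $N_{10}$.*

The conditions on $q$ and $r$ exclude only lattice effects. For large $L$, they hold when $C\le s\le cW^2$ and $s\ge CW$, respectively.

### A. Internal avalanches

For the lower bound, apply Proposition 2 with $n=q/10$ and with both of its parameters equal to $\Phi$. The avalanche has width at most $2W/5$ and size of order $\Phi^2qH(q)=s$. It lies inside the window for at least $cW$ seed columns.

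For the upper bound, sort the avalanches by visible width in $[x,2x)$, where $x\le W$ is a power of two. Each reaches $u\ge b_x=s/2\kappa x$ within $2x$ columns of a tip. Hence

$$N_{00}\le CW\sum_xV(x,b_x). \tag{12}$$

Widths $x<n_1$ give bounded sizes, so they do not contribute when $n_0$ is large. Fix a small constant $\theta$, and then a large constant $M$.

*Narrow avalanches: $x\le\theta\Phi q$.* Use Lemma 4 with $m=\min(x,q)$. Here $x/m\le1+\theta\Phi$, while $b_x/H(m)\ge\Phi^2q/2\kappa x\ge\Phi/2\kappa\theta$. With Eq. (4) this gives

$$V(x,b_x)\le C(1+q/x)^C\rho(q)\,e^{-c\Phi^2q/x}. \tag{13}$$

*Wide avalanches: $x>\theta\Phi q$, with $\Phi>M/\theta$.* Now $x>Mq$. We claim that

$$V(x,b_x)\le C\rho(q)\,e^{-cx/q}. \tag{14}$$

If $Mq>L$, this follows from the tail in Proposition 1. Otherwise $2q\le L$ and $2qH(2q)\le s$, so the maximality of $q$ forces $H(2q)/2q<s/W^2\le s/x^2$. For $m=Mq$, Eq. (3) then gives $b_x/H(m)\ge cM^\alpha x/\kappa m$. Lemma 4 yields Eq. (14) once $M$ is large.

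Summing Eqs. (13) and (14) over their ranges gives

$$\sum_x(1+x/q)\,V(x,b_x)\le C\rho(q)e^{-c\Phi}. \tag{15}$$

*Wide avalanches with $\Phi\le M/\theta$.* These have $w\ge\theta q$. Their total rate is at most $CW\rho(\theta q)\le CW\rho(q)$, which suffices because $\Phi$ is bounded.

This proves the first line of Eq. (11).

### B. Split avalanches

For the lower bound, use the same avalanches as above, with the seed in $[0,a/2]$. There are at least $cq$ such columns. Each avalanche has type 10 and visible size of order $s$.

For the upper bound, a piece of visible width in $[x,2x)$ has its tip in one of $x$ columns. Such pieces have rate at most $CxV(x,b_x)$. Equation (15) therefore covers the first two ranges.

In the third range, $\Phi$ is bounded and $x>\theta q$. The boundedly many values $x<q$ contribute at most $Cq\rho(q)$. For $x\ge q$, the avalanche covers columns $1,\dots,x$, where $u$ has mean at most $\kappa s/x\le CH(q)$. Lemma 5 bounds the rate by $Cq\rho(q)e^{-cx/q}$, which is summable.

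This proves the second line, and reflection gives the bounds for $N_{01}$.

### C. Spanning avalanches

Put $k=s/WH(r)\ge1$. For the lower bound, apply Proposition 2 with $n=r$. Since $a=\Psi r\ge W+r$, the interval where $u\ge b$ covers $[0,W+1]$ for at least $cr$ seed columns. The visible size lies between $s$ and $8s$.

For the upper bound, first take $w<r$, with $w\in[x,2x)$. The avalanche covers column 1, so its right tip lies in one of $2x$ columns. It also reaches $u\ge kH(r)/\kappa$, which excludes $x<n_1$. Lemma 4 with $m=x$, together with Eqs. (3) and (4), bounds the rate by

$$\sum_{x<r}Cx\,(r/x)^C\rho(r)\,e^{-ck(r/x)^\alpha}\le Cr\rho(r)e^{-ck}.$$

This case requires $W<r$, so $\Psi\le1+k$ and the bound is the one claimed.

Next take $w\ge r$ with $r<L$. Maximality of $r$ makes $k$ bounded, and Lemma 5 gives $Cr\rho(r)e^{-cW/r}$.

Finally take $w\ge r=L$. The avalanche has $w\ge W$ and $\max u\ge kH(L)/\kappa$. At most $w$ of its translates cover the window. Integrating the tail in Proposition 1 gives $CL\rho(L)e^{-c(W/L+k)}$.

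This completes the proof of the theorem. ∎

## VI. Scaling Shapes and Results

### A. Functional forms

Assume Eq. (1). Then

$$q\asymp\min\{L,\ s^{1/(1+\zeta)},\ (W^2/s)^{1/(1-\zeta)}\},\qquad r\asymp\min\{L,\ (s/W)^{1/\zeta}\},$$

so that

$$\Phi\asymp1+s_L^{1/2}+z^{1/(1-\zeta)},\qquad \Psi\asymp1+W_L+s_L/W_L+z^{-1/\zeta}.$$

The limit of $N_{00}/W$ as $W\to\infty$ is the bulk size distribution. Summing it over bins and using $\tau<2$, we find that area is swept at a rate of order $\rho(L)L^{1+\zeta}$ per column. The area fraction per unit size, averaged over a bin, is therefore

$$A_{ij}\asymp\frac{N_{ij}}{W\rho(L)L^{1+\zeta}}.$$

In the prefactors of Eq. (11), insert $q^{1+\zeta}\asymp s/\Phi^2$ and $r^\zeta\asymp s/Wk$. Powers of $\Phi$ and of $k\le\Psi$ are absorbed into $\mathcal E$. The result is Eq. (2).

The power-law prefactors agree with those of Ref. [7]. The case $W=1$ of $A_{11}$ gives the distribution of local heights.

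### B. Small windows

For $W\le L$, the term $s_L^{1/2}$ is at most $1+z^{1/(1-\zeta)}$. The internal and split cutoffs then depend on $z$ alone. The same holds for the spanning cutoff when $s/W\le L^\zeta$.

Ref. [7] parameterizes the window terms as $(s_L/W_L^{n})^{\pm m}$. The table compares its fits with Eq. (2), evaluated at $\zeta=0.633$.

| Exponent | Eq. (2) | Value | Fit in Ref. [7] |
|---|---|---|---|
| $n_{00},\,n_{10},\,n_{11}$ | $1+\zeta$ | 1.63 | 1.62, 1.62, 1.66 |
| $m_{00}$ (internal) | $1/(1-\zeta)$ | 2.72 | $1.37\pm0.1$ |
| $m_{10}$ (split) | $1/(1-\zeta)$ | 2.72 | $1.96\pm0.2$ |
| $m_2$ (spanning, inner cutoff) | $1/\zeta$ | 1.58 | $1.64\pm0.6$ |

The first row was argued heuristically in Ref. [7], and the last agrees with the fit. Granting universality, the fitted $m_{00}$ and $m_{10}$ are effective exponents for a finite range and do not describe the tails.

## VII. Suggestions for Experiments and Conclusions

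Equation (2) gives asymptotic constraints for future parameterizations. It also gives a test that needs no prior value of $\zeta$:

$$m_{00}=m_{10},\qquad \frac1{m_{10}}+\frac1{m_2}=1.$$

The window terms do not involve $L$, and we expect them to be independent of how the largest avalanches are stopped. The terms $s_L^{1/2}$, $W_L$ and $s_L/W_L$ describe a front held below threshold. They need not apply when a demagnetizing field lowers the force during an avalanche. That case remains open, as do the limiting scaling functions themselves.

## Appendix A: Crossing Estimates

### 1. Published input

Let $\mathrm{hor}(a,b)$ and $\mathrm{asc}(a,b)$ be the probabilities of a horizontal and an ascending crossing of a rectangle of width $a$ and height $b$. We use two results of Ref. [11], with the axes interchanged.

*Box crossing (Theorem 1.3).* There is a sequence $H(n)$ such that, at $p_c$ and for large $n$, the four probabilities $\mathrm{hor}(3n,H(n))$, $\mathrm{hor}(n,3H(n))$, $\mathrm{asc}(n,3H(n))$ and $\mathrm{asc}(3n,H(n))$ lie in $[c,1-c]$.

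*Russo–Seymour–Welsh bound (Theorem 2.1).* There are $\lambda\in(0,1)$ and an increasing homeomorphism $\varphi$ of $[0,1]$ such that, for all $p,n,b$,

$$\min\{\mathrm{hor}(3n,b),\mathrm{asc}(n,3b)\}\ge\varphi\big(\min\{\mathrm{hor}(\tfrac45\lambda n,b),\mathrm{asc}(\lambda n,\tfrac45b)\}\big). \tag{A1}$$

Fix a small $\eta>0$. We define $L$ as the least $n$ for which the left side of Eq. (A1) is at least $1-\eta$ for some $b$. It is finite for $p>p_c$ [16]. It diverges as $p\downarrow p_c$ by the finite-size criterion (Lemma 3.1 of Ref. [11]).

### 2. Two counting arguments

*Shattering.* Suppose $\mathrm{hor}(a',b)$ and $\mathrm{asc}(a,b')$ are at most $1-c$, with $a'\le0.85a$ and $b'\le0.85b$. Stop an open path when its width reaches $0.9a$ or its height reaches $0.9b$. It has then crossed an $a'\times b$ rectangle horizontally, or an $a\times b'$ rectangle vertically, with a corner on a grid of mesh $(a/100,b/100)$. By Harris's inequality, a region covered by $k$ rectangles of size $a\times b$ contains no open path of width $a$ or height $b$ with probability at least $e^{-Ck}$.

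*Variation.* Suppose an $n\times H(n)$ cell has a vertical crossing with probability at most $1-c$. In each block, record the lowest, highest and last cells visited by a path. Given the first cell, there are at most $k^2$ records with $k$ cells. Such a record forces $k-2$ independent vertical crossings, of which at most four are affected by a box declared open. The sum $\sum_kk^2(1-c)^{k-6}e^{c'k}$ is finite for small $c'$. Summing over records and starting cells, with the exponential Markov inequality, gives (E3).

### 3. Growth of $H$

Work at $p_c$, where both arguments apply, and let $m\le n$.

Disjoint strips show that $H(m)\le CH(n)$, since otherwise $\mathrm{hor}(m,3H(m))$ would be close to 1. Estimate (E3) gives $H(n)\le C(n/m)H(m)$.

In an $n\times H(n)$ rectangle, each of $n/3m$ disjoint stretches has no horizontal crossing with probability at least $e^{-C(1+H(n)/H(m))}$. The rectangle is nevertheless crossed with probability at least $c$. Hence $H(n)\ge2H(m)$ once $n/m$ exceeds a constant. Iteration gives the lower bound in Eq. (3).

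The upper bound is a two-scale version of the sublinearity proved in Ref. [11], and we use the same subadditivity idea. Let $\xi_n$ be the highest point of column $n$ reachable from $\{x=0,\ y\le0\}$. Crossings and shattering give $\mathbb P(\xi_n\ge H(n))\ge c$ and $\mathbb P(\xi_n\le-H(n))\ge c$. With (E3), we get $\mathbb E\xi_n^+\asymp H(n)$. Also $\xi_{2n}\le\xi_n+\xi_n'$, where $\xi_n'$ is an independent copy. Therefore

$$\mathbb E\xi_{2n}^+\le2\,\mathbb E\xi_n^+-cH(n)\le(2-c')\,\mathbb E\xi_n^+ .$$

Iteration completes Eq. (3). We now replace $H$ by its running maximum, which changes it by a bounded factor.

Chaining horizontal crossings through ascending and descending ones gives (E1) for all $p\ge p_c$. Thinner or steeper rectangles are handled at a smaller scale, using Eq. (3).

### 4. Scales below and above $L$

For large $n<L$, the minimum on the right of Eq. (A1) is at most $1-\eta'$ for every $b$, where $\eta'=1-\varphi^{-1}(1-\eta)$. Let $b$ be the largest value with $\mathrm{hor}(\tfrac45\lambda n,b)\le1-\eta'$. Then also $\mathrm{asc}(\lambda n,\tfrac45(b+1))\le1-\eta'$.

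Both inequalities hold at $p_c$ too. They force $b\asymp H(n)$, since otherwise one of the two rectangles would contain many independent chances of a crossing. The counting arguments now give (E2) and (E3) for $n\le L$, after reducing the scale by a constant factor. In turn, these show that the height $b$ in the definition of $L$ is of order $H(L)$.

With that $b$, call $(i,j)$ good if $[2iL,(2i+3)L]\times[2jb,(2j+1)b]$ is crossed horizontally, and the columns of its last third contain an ascending crossing from $2jb$ to $(2j+3)b$ and a descending crossing from $(2j+1)b$ to $(2j-2)b$. A directed path of good sites carries an open path. Good sites are finitely dependent and have probability at least $1-3\eta$.

Declare bad the boundedly many sites that use $B_L(e)$. For small $\eta$, the standard contour estimate [16,17] gives the following two paths, outside probability $Ce^{-ct}$:

- an admissible bi-infinite path that is below $tH(L)$ for $|x-x_e|\le L$;
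- an open arch that starts and ends below $y=0$, passes above $tH(L)$ over $e$, and stays in $|x-x_e|\le CtL$, $y\le CtH(L)$.

The first bounds $\Gamma$. The maximum of $\Gamma$ and the arch bounds $\Gamma^e$. This proves (E4).

## Appendix B: Decoupling the Front from the Disorder

### 1. Calm scales and surgery

Fix a large constant $\Lambda$ and put $h(n)=H(\Lambda n)/3$. Scale $n$ is *calm* at a point if, in coordinates centred there, neither $[-4n,4n]\times[H(n),h(n)]$ nor its mirror image below has a vertical crossing. An open path meeting $B_n$ then stays in $|y|<h(n)$ for $|x|\le4n$.

For $n\le L$, (E3) shows that calmness fails with probability at most $\varepsilon=Ce^{-c\Lambda^\alpha}$. Calmness depends only on edges of $B_{\Lambda n}$ outside $B_n$, so the scales $n,\Lambda n,\dots$ are independent. We choose $\Lambda$ so that $\Lambda^C\varepsilon^{1/2}<1/2$ for each power $C$ arising below. None of these powers depends on $\Lambda$.

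**Lemma B1.** *Let $n_1\le n\le L$, $h=h(n)$ and $y\ge-H(n)$. Let $Y\ge0$ depend only on $B_n+y$.*

*(i) If $\mathcal F$ is the event that $|\Gamma-y|<h$ on $[-3n,3n]$, then*

$$\mathbb E[Y;\mathcal F]\le C\,\mathbb E[Y]\ \mathbb P(|\Gamma(0)-y|\le2h).$$

*(ii) Let $x_e<-4n$. If $\mathcal F$ also requires $e\in\Gamma$, $u(-3n)>0$, and $|\Gamma^e-y|<h$ on $[-3n,3n]$, then*

$$\mathbb E[Y;\mathcal F]\le C\,\mathbb E[Y]\ \mathbb P\big(e\in\Gamma,\ u(-3n)>0,\ u(3n)=0,\ |\Gamma(0)-y|\le2h\big).$$

*Proof.* Measure heights from $y$.

*Isolation.* Let $\mathcal D$ be the event that:

- the band $[-3n,3n]\times[-2h,-h]$ has no vertical crossing, and
- neither of the zones $\{2n\le|x|\le3n\}\times[-2h,h]$ has a horizontal crossing strictly below $\Gamma$.

Fix the course of $\Gamma$ on $[-3n,3n]$. With that course specified, $\mathcal F$ is decreasing in the edges that determine $\mathcal D$, and $Y$ does not depend on them. Harris's inequality and (E2) give $\mathbb E[Y;\mathcal F]\le C\,\mathbb E[Y;\mathcal F\cap\mathcal D]$.

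*Forgetting the centre.* The *core* is $[-2n,2n]\times[-h,h]$, and its two *flanks* are the parts with $|x|\ge n$. Let $\hat{\mathcal F}$ be the set of configurations $\omega$ for which some $\omega'\in\mathcal F\cap\mathcal D$ agrees with $\omega$ outside the core and satisfies $\omega'\le\omega$ in the flanks. This event contains $\mathcal F\cap\mathcal D$ and is independent of $Y$. Hence $\mathbb E[Y;\mathcal F]\le C\,\mathbb E[Y]\,\mathbb P(\hat{\mathcal F})$.

Let $\mathcal I$ be the event that both flanks are linked and that $[-2n,2n]\times[h/2,h]$ has a horizontal crossing $\beta$. Such a crossing is admissible. Since $\hat{\mathcal F}$ is increasing in the core, $\mathbb P(\hat{\mathcal F})\le C\,\mathbb P(\hat{\mathcal F}\cap\mathcal I)$.

*Reconnection.* Take $\omega\in\hat{\mathcal F}\cap\mathcal I$, with front $\Gamma$. Let $\Gamma'$ be the front of a corresponding $\omega'$. Linking $\Gamma'$ to $\beta$ in both flanks gives an admissible path in $\omega$. So $\Gamma\le\Gamma'$ for $|x|\ge2n$, and $\Gamma\le h$ in between.

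The front $\Gamma$ cannot stay at or below $-h$ throughout $[-2n,2n]$, for it would then be open in $\omega'$ and lower than $\Gamma'$. The band condition now gives $\Gamma>-2h$ on $[-3n,3n]$. This proves (i).

The second condition in $\mathcal D$ forces $\Gamma$ to touch $\Gamma'$ in each zone. To the left of the left contact, both are the lowest admissible path from $-\infty$ to that vertex, and the configurations agree there. The same holds on the right. Thus $\Gamma=\Gamma'$ for $|x|\ge3n$, and $e\in\Gamma$.

The condition $u(-3n)>0$ says that every admissible path from $-\infty$ to $\Gamma(-3n)$ uses $e$. It is therefore inherited from $\omega'$. Finally, link $\Gamma'^{\,e}$ to $\beta$ in the left flank, and $\beta$ to $\Gamma'$ in the right flank. The resulting path avoids $e$ and passes through $\Gamma(3n)$, so $u(3n)=0$. ∎

### 2. The disorder seen from the front

**Lemma B2.** *If $n\ge n_1$ and $Y\ge0$ depends only on $B_n$, with shifts $Y_y$, then*

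$$\sum_y\mathbb E[Y_y;\ \Gamma\text{ meets }B_n+y]\le C(1+n/L)H(n)\,\mathbb E[Y].$$

*Proof.* Examine the scales $\ell_j=\Lambda^jn\le L$ at $(0,y)$. If $\ell_j$ is the first calm one, apply Lemma B1(i) at that scale to $Y_y$ times the indicator of the earlier failures. After summing over $y$, this contributes at most $C\varepsilon^jH(\ell_j)\mathbb E[Y]$. These terms sum to at most $CH(n)\mathbb E[Y]$.

If no scale is calm, let $N=\ell_J$ be the first one exceeding $L$. We must have $\max_{|x|\le N}\Gamma\ge y-H(N)$. This event says that no admissible bi-infinite path passes under $B_N+y$, so it is independent of that box. By (E4), its probabilities summed over $y\ge-H(n)$ are at most $C(N/L)H(N)$. Multiplying by $\varepsilon^J\mathbb E[Y]$ completes the proof. ∎

### 3. The neighbourhood of the seed

We first show that, if $n\le n'\le\min(Kn,L)$ and $H(n)\le h\le H(n')$,

$$g(n')\ge c(K)\,\mathbb P(G(n,h)). \tag{B1}$$

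Require horizontal crossings of $\{n\le|x|\le2n'\}\times[-h,h]$, and link their parts with $|x|\le2n$. This extends the path through $e$. Also $n$-shatter the two rectangles $|x|\le n'$, $h\le|y|\le3H(n')$. Any horizontal crossing of $[-n',n']\times[-3H(n'),3H(n')]$ must then stay in $|y|\le2h$, so it uses $e$.

The event $G(n,h)$ is increasing in the first group of edges and decreasing in the second. Harris's inequality, (E1) and (E2) give Eq. (B1). Iterating with $K=2$ gives

$$g(m)\le C(n/m)^Cg(n)\qquad(n_1\le m\le n\le L). \tag{B2}$$

**Lemma B3.** *Let $n_1\le m\le L$ and $y_e\ge H(L)$. There is a function $Z_e\ge0$ of $B_m(e)$, covariant under translations, with $\mathbb E[Z_e]\le Cg(m)$ and the following property. For every $Y\ge0$ that does not depend on $B_m(e)$,*

$$\mathbb E[Y;\ e\in\Gamma,\ w\ge m]\le\mathbb E[YZ_e;\ e\in\Gamma].$$

*Proof.* Centre the coordinates at $e$. Examine the decreasing scales $\ell_j=m/\Lambda^j\ge n_1$, for $j=1,\dots,J$. Suppose $n=\ell_j$ is the first calm one, and let $h=h(n)$. Then $|\Gamma|<h$ on $[-2n,2n]$. We keep only this consequence of calmness.

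Fix the course $\gamma$ of $\Gamma$ on that interval. The event that $\Gamma$ follows $\gamma$ and $w\ge m$ is decreasing in the edges off $\gamma$ in $[-n,n]\times[-3h,3h]$. Neither $Y$ nor the earlier failures depend on these edges. At a bounded cost, we may therefore require that neither $[-n,0]\times[-3h,3h]$ nor $[1,n]\times[-3h,3h]$ has a horizontal crossing disjoint from $\gamma$.

Every horizontal crossing of $[-n,n]\times[-3h,3h]$ now touches $\gamma$ on both sides of $e$. It is admissible because $y_e\ge H(L)$. If it avoided $e$, we would have $w\le2n+1<m$. Hence $G(n,h)$ occurs.

Let $\chi_j$ be the indicator that $\ell_1,\dots,\ell_j$ all fail to be calm. We may take

$$Z_e=C\sum_{j=1}^J\chi_{j-1}\mathbf 1_{G(\ell_j,h(\ell_j))}+\chi_J .$$

The two factors in each term are independent. By Eqs. (B1) and (B2), term $j$ has mean at most $C\varepsilon^{j-1}\Lambda^{Cj}g(m)$. The last term obeys the same bound with $j=J$, since $\ell_J$ is bounded and so $g(\ell_J)\ge c$. ∎

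Lemmas B2 and B3 together give

$$\rho(m)\le CH(m)g(m). \tag{B3}$$

### 4. Proof of Propositions 1 and 2

We prove Proposition 2 with $H(n)g(n)$ in place of $\rho(n)$. This suffices by Eq. (B3). Put $H=H(n)$, $A=2a$, $N=\min(A,L)$ and $h=KH(N)$, with $K$ a large constant. The *end zones* are $\{A\le|x|\le A+N\}\times[y-h,y+h]$.

*Outer arms.* Let $\mathcal O_y$ be the event that:

- admissible paths from $-\infty$ and to $+\infty$ cross the left and right end zones, respectively, and
- no admissible bi-infinite path stays at or below $y-h$ throughout $|x|\le A+N$.

It occurs whenever $|\Gamma-y|<h$ over both end zones. We claim that

$$\sum_{y\ge H(L)}\mathbb P(\mathcal O_y)\ge ch. \tag{B4}$$

If $A>L$, then (E4) gives $\Gamma\le h/4$ over both zones with probability at least $1/2$. Every $y\in[h/4,h/2]$ then works.

If $A\le L$, shattering $[-L,L]\times[0,2H(L)]$ shows that $\Gamma(0)\ge H(L)$ with probability at least $c$. By Lemma B2 and (E3), the front deviates from $\Gamma(0)$ by $h/2$ on $[-2A,2A]$ with probability at most $CK^Ce^{-cK}$. When the first event occurs and the second does not, every $y\in[\Gamma(0),\Gamma(0)+h/2]$ works. For large $K$ this proves Eq. (B4).

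*Placing the old front.* Measure heights from $y$, and let $e$ be the ascending edge at the origin. The event $G(n,H)$ is independent of $\mathcal O_y$. Add the following increasing events:

- horizontal crossings of both rectangles $\{n\le|x|\le A+N\}\times[-H,H]$;
- links in their parts with $|x|\le2n$, and in the end zones.

Add also the following decreasing events:

- no vertical crossing of $[-A-N,A+N]\times[-2h,-h]$;
- no horizontal crossing of $[-N,N]\times[-2h,-H]$;
- no vertical crossing of $[-A,A]\times[-2H,-H]$.

The two groups use disjoint sets of edges. The event $G(n,H)\cap\mathcal O_y$ is increasing in the first set and decreasing in the second. All these events therefore occur together with probability at least $g(n)\mathbb P(\mathcal O_y)e^{-C\Psi}$.

The open paths give $\Gamma\le H$ on $[-A,A]$. The decreasing events show, in turn, that $\Gamma>-2h$ there, that $\Gamma$ rises above $-H$, and that $\Gamma>-2H$ throughout $[-A,A]$. By $G(n,H)$, the front contains $e$.

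*Placing the new front.* Fix the course $\gamma$ of $\Gamma$ on $[-A,A]$. Of the other events, keep only the requirement that every horizontal crossing of $[-n,n]\times[-3H,3H]$ uses $e$. It is decreasing in the edges above $\gamma$, and it forces $\Gamma^e>3H$ somewhere in $[-n,n]$.

Now $n$-shatter $[-n,n]\times[H,b+4H]$. That point of $\Gamma^e$ must then lie above $b+3H$. Also forbid vertical crossings of $[-a,a]\times[b+2H,b+3H]$. Then $\Gamma^e>b+2H$ on $[-a,a]$, so $u\ge b$ there. These decreasing events cost a factor $e^{-C\Psi}$.

Finally, require an open ascent from $\gamma$ to height $b+5H$ in $[-2a,-a]$, a corresponding descent in $[a,2a]$, and a horizontal crossing of $[-2a,2a]\times[b+4H,b+5H]$. These use other edges above $\gamma$ and cost $e^{-C\Psi}$ by (E1). They form an arch over $e$. Hence $u=0$ for $|x|\ge2a$, and $u\le b+7H\le8b$.

Summing over $y$ with Eq. (B4) proves Proposition 2.

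The case $k=\Psi=1$ gives $\rho(n)\ge cH(n)g(n)$. With Eqs. (B2) and (B3), this proves Eq. (4). For the tail in Proposition 1, apply Lemma B3 with $m=L$ and with $Y$ the indicator of $T_e\ge c\max\{t,y_e/H(L)\}$. Summing over $y_e$ gives $CH(L)g(L)e^{-ct}$. ∎

### 5. Proof of Proposition 3

Examine the scales $\ell_j=\Lambda^jn\le L$ at $(0,y)$. There are three cases.

*The first calm scale is $\ell_j$, and $|x_e|>4\ell_j$.* Both fronts stay within $h(\ell_j)$ of $y$ on $[-4\ell_j,4\ell_j]$. Apply Lemma B1(ii), or its mirror image. Its right side describes an avalanche with $w\ge\ell_j$ and a tip in $[-3\ell_j,3\ell_j]$. Summing over $y$ and $e$ gives at most

$$C\delta\varepsilon^j\,\ell_jH(\ell_j)\rho(\ell_j).$$

*The first calm scale is $\ell_j$, and $|x_e|\le4\ell_j$.* Calmness places $B_m(e)$ inside $B_{\Lambda\ell_j}+y$, which leaves at most $C\ell_jH(\ell_j)$ relative positions for $e$. The box $B_m(e)$ meets the bands of at most one earlier scale. Discard the failure at that scale, and enlarge $\mathcal Y+y$ by declaring $B_m(e)$ open.

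The resulting event does not depend on $B_m(e)$ and has probability at most $C\delta\varepsilon^j$. Lemma B3, followed by Lemma B2, bounds this case by

$$C\delta\varepsilon^j\,\ell_jH(\ell_j)^2g(m).$$

*No scale is calm.* Let $N=\ell_J$ be the first scale exceeding $L$, and modify the events as in the previous case. By (E4), a pinch requires

$$T_e\ge\max\Big\{\frac{|x_e|-N}{L},\ \frac{y_e}{H(L)},\ \frac{|y|-H(N)}{H(L)}\Big\}.$$

This event does not depend on $B_m(e)$ either. Apply Lemma B3, and then separate this event from the others by the Cauchy–Schwarz inequality. Summing over $e$ and $y$ gives at most

$$C(\delta\varepsilon^J)^{1/2}NH(N)^2g(m).$$

By Eqs. (3) and (4), each of the three bounds is at most

$$C(n/m)^3\,mH(m)\rho(m)\,\delta^{1/2}\,(\Lambda^3\varepsilon^{1/2})^j,$$

with $j=J$ in the last case. The sum over $j$ converges, which proves Eq. (5). ∎
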